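\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Mb}{\overline{M}}
\newcommand{\gb}{\overline{g}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\ub}{\overline{u}}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\sC}{\mathsf C}
\newcommand{\Ro}{\mathring R}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Ricci Flow and Convergence at Conformal Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normalized Ricci flow of an asymptotically hyperbolic metric stays smooth up to conformal infinity at every finite time. We determine how much of this regularity is uniform in time when the flow converges to an Einstein metric. In dimension $n\ge4$, the compactified metrics converge in $C^{n-2,\alpha}$ for every $\alpha<1$, with no stability assumption on the limit. Convergence in $C^{n-1}$ fails in general, even near hyperbolic space: the Neumann data of the limit arrive along a front with an error function profile. Finally, an exponentially convergent flow whose initial metric is Einstein to order $n+1$ at infinity is unbounded in $C^{n+1}$ unless it is stationary.
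\end{abstract}

\section{Introduction}

A solution of a parabolic boundary value problem which converges in the interior usually converges smoothly up to the boundary. This paper asks whether that is so for the Ricci flow when the boundary lies at infinity.

Let $\Mb$ be a compact connected manifold with nonempty boundary, of dimension $n\ge4$, and let $x$ be a boundary defining function. A metric $g$ on the interior $M$ is \emph{asymptotically hyperbolic} (AH) if $\gb=x^2g$ is a smooth metric on $\Mb$ and $|dx|_{\gb}=1$ on $\del M$. The normalized Ricci flow is
\begin{equation}\label{flow}
\del_tg=-2E,\qquad E=\Rc(g)+(n-1)g,\qquad g(0)=g^0.
\end{equation}
If $g^0$ is AH, the solution with bounded curvature is unique \cite{CZ}, and it remains smoothly conformally compact and AH while it exists \cite{Bahuaud}. By an \emph{AH flow} we mean a solution through AH metrics with $\gb$ smooth on $\Mb\times[0,\infty)$. We call it \emph{convergent} if
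\[
\sup_{M\times[0,\infty)}|\Rm|<\infty,\qquad\int_0^\infty\sup_M|E|\,dt<\infty,
\]
and \emph{exponentially convergent} if in addition $|E|\le Ce^{-\delta t}$ for some $\delta>0$. A convergent flow has an Einstein limit $g_\infty$.

The flow was used in this way by Qing, Shi and Wu \cite{QSW} to construct Poincar\'e--Einstein metrics. Much of the interest of such a metric lies in its Fefferman--Graham expansion \cite{FG}, above all in the formally undetermined coefficient of order $n-1$, the Neumann data. One would therefore like to know to what order $\gb(t)$ converges on $\Mb$. Our three theorems answer this question.

\begin{Theorem}\label{A}
If $g(t)$ is a convergent AH flow, then $\gb(t)\to\gb_\infty$ in $C^{n-2,\alpha}(\Mb)$ for every $\alpha<1$.
\end{Theorem}

To describe the next order, choose $x$ and a collar so that $\gb^0=dx^2+h(x)$, as in \cite{GL}, and put $h_0=h(0)$. For a symmetric $2$-tensor on the collar, let $\Pi$ denote restriction to the level sets of $x$ followed by taking the $h_0$-trace-free part.

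\begin{Theorem}\label{B}
Let $g(t)$ be an AH flow.
\begin{enumerate}
\item[\rm(a)] If $n$ is odd and the obstruction tensor of $h_0$ is not identically zero, then $\|\gb(t)\|_{C^{n-1}}$ grows at least linearly in $t$.
\item[\rm(b)] Suppose that $|E(g^0)|=O(x^n)$ and the flow is exponentially convergent. Then the limit $J=\lim_{x\to0}x^{1-n}\Pi(\gb_\infty-\gb^0)$ exists, and for every $\sigma\in\mathbb R$,
\[
\lim_{t\to\infty}\ x^{1-n}\,\Pi\big(\gb(t)-\gb^0\big)\Big|_{x=\exp(-(n-1)t-2\sigma\sqrt t)}=\tfrac12\erfc(\sigma)\,J.
\]
Both limits are in the sense of distributions on $\del M$. If $J\ne0$, then $\gb(t)$ does not converge in $C^{n-1}(\Mb)$.
\item[\rm(c)] Every sufficiently small smooth trace-free symmetric $2$-tensor on the round sphere occurs as $J$ for such a flow on the ball, with hyperbolic limit.
\end{enumerate}
\end{Theorem}

Thus Theorem~\ref{A} is optimal in every dimension. Two orders higher, the failure becomes a rigidity statement. Let $s_*\in(n,n+1)$ be the positive root of $s(s-n+1)=2(n-1)$.

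\begin{Theorem}\label{C}
Let $g(t)$ be an exponentially convergent AH flow. If $|E|\le Cx^s$ on $M\times[0,\infty)$ for some $s>s_*$, then $g^0$ is Einstein. In particular, if $|E(g^0)|=O(x^{n+1})$ and $\gb(t)$ is bounded in $C^{n+1}(\Mb)$, then the flow is stationary.

On the other hand, there are nonstationary exponentially convergent flows on the ball, with $g^0$ hyperbolic outside a compact set, such that $|E|\le C_sx^s$ for every $s<s_*$ and $\gb(t)$ converges in $C^n(\Mb)$.
\end{Theorem}

For example, perturb the hyperbolic metric slightly on a compact set so that it is no longer Einstein. Every Taylor coefficient of $\gb(t)$ at $\del M$ is then constant in time, and yet the $C^{n+1}$ norm of $\gb(t)$ is unbounded. We do not know whether a flow whose initial metric is Einstein only to lower order can converge in $C^\infty(\Mb)$.

We mention the closest earlier work. Convergence of \eqref{flow} has been proved near hyperbolic space in \cite{SSS,Bamler,Bahuaud}, near stable or almost Einstein metrics in \cite{QSW,KY}, and for rotationally symmetric metrics and their perturbations in \cite{BahW,BGI}. These papers measure convergence by intrinsic or weighted norms. The limit in \cite{QSW} is shown to be $C^2$ conformally compact by a scalar maximum principle, a method which reaches the weights $x^s$ with $s(n-1-s)>2$. The regularity theorem of \cite{CDLS} then applies to the limit after a change of coordinates, but it does not concern the approach to the limit. To our knowledge the optimal order of convergence on $\Mb$ has not been determined before. The fact that Taylor coefficients at $\del M$ obey a triangular system of ordinary differential equations in $t$ was used by Balehowsky and Woolgar \cite{BW} for the mass, and by Bahuaud, Mazzeo and Woolgar \cite{BMW2} for even expansions. The preservation of $|E|=O(x^n)$ is proved in \cite{BMW1}. We use this system in Proposition~\ref{ode}.

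Section~\ref{sec2} collects the facts about expansions and convergent flows that we need. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}. An elliptic estimate used in the last of these is proved in Appendix~\ref{app}.

\section{Expansions along the flow}\label{sec2}

\subsection{The indicial operator}

Throughout, $d=n-1$. For a symmetric $2$-tensor $u$ we write $\ub=x^2u$, and $\ub_j$ for the coefficient of $x^j$ in the expansion of $\ub$. Set $|u|_m=\sum_{j\le m}|(\nabla^{g^0})^ju|_{g^0}$. In collar coordinates $(x,y)$ this is comparable to $\sum_{|\beta|\le m}x^{|\beta|}|\del^\beta\ub|$. A function which is $O(x^\alpha)$ with gradient $O(x^{\alpha-1})$ is $\alpha$-H\"older, so
\begin{equation}\label{embed}
\|\ub\|_{C^{m,\alpha}(\Mb)}\le C\sup_Mx^{-m-\alpha}|u|_{m+1},\qquad0<\alpha<1.
\end{equation}

Let $L_g=\nabla^*\nabla-2\Ro$, where $\Ro$ is the action of the curvature on symmetric $2$-tensors, with $\Ro g=\Rc$. For a family of metrics $g(t)$ put
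\[
D_tu=\del_tu-\tfrac12(\dot g\circ u+u\circ\dot g),\qquad P_g=D_t+L_g.
\]
Then $\del_t|u|^2=2\langle D_tu,u\rangle$. Along \eqref{flow}, the evolution equation of the Ricci tensor reads
\begin{equation}\label{evol}
P_gE=0.
\end{equation}

On the half-space $\HH^n$, in the frame $x\del_x,x\del_{y^a}$, the operator $L_g$ is
\begin{equation}\label{model}
L_0=-(x\del_x)^2+d\,x\del_x-\sum_a(x\del_{y^a}+B_a)^2-2\Ro,
\end{equation}
where $B_a$ is the infinitesimal rotation in the $(x,y^a)$-plane and $\Ro u=u-(\operatorname{tr}u)g$. The constant term $\sC=-\sum B_a^2-2\Ro$ has eigenvalue $0$ on tangential trace-free tensors, eigenvalue $n$ on mixed tensors, and eigenvalue $2d$ on the span of $g$ and $dx^2$; see \cite{GL,Lee}.

In general, $\ub\mapsto x^2L_gu$ is a polynomial in $x\del_x$ and $x\del_y$. Its coefficients, and also $\Eb$, are universal polynomials in $\gb$, $\gb^{-1}$, $x\del\gb$ and $x^2\del^2\gb$. If $g$ is AH with $\gb_0=dx^2+h_0$, then $\Eb_0=0$ and
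\begin{equation}\label{ind}
x^2L_gu=\big({-}(x\del_x)^2+d\,x\del_x+\sC\big)\ub+xR\ub,
\end{equation}
where $R$ has order two in $x\del_x,\del_y$ and has smooth coefficients.

Up to terms with a factor of $E$, the linearization of $E$ is $\frac12L_gu$ plus the symmetrized derivative of the $1$-form $\operatorname{div}u-\frac12\nabla\operatorname{tr}u$. This last term has no $\Pi$-component at leading order. Hence, for $j\ge1$,
\begin{equation}\label{linE}
\text{changing $\gb_j$ by $v$ changes $\Pi\Eb_j$ by $\tfrac12j(d-j)\Pi v$.}
\end{equation}

\subsection{Evolution of the coefficients}

Since $\Eb_0=0$, we have $\gb_0(t)=dx^2+h_0$ for all $t$, so $\sC$ does not depend on $t$.

\begin{Proposition}\label{ode}
Let $g(t)$ be an AH flow.
\begin{enumerate}
\item[\rm(a)] For $j\le n-2$, the coefficients $\Eb_j$ and $\del_t\Eb_j$ tend to zero, and $\gb_j$ converges, exponentially in every $C^m(\del M)$.
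\item[\rm(b)] If $|E(g^0)|=O(x^\ell)$, then $\Eb_j(t)=0$ and $\gb_j(t)=\gb_j(0)$ for all $t$ and all $j<\ell$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{ind}, the coefficient of $x^j$ in \eqref{evol} gives
\[
\del_t\Eb_j+\big(j(d-j)+\sC\big)\Eb_j=F_j,\qquad\del_t\gb_j=-2\Eb_j.
\]
Here $F_j$ is a polynomial in the $\gb_i$ and $\Eb_i$ with $1\le i<j$ and their tangential derivatives, and each of its terms contains some $\Eb_i$ or a derivative of it. Both claims follow by induction on $j$. For (a) we use that $j(d-j)+\sC$ is positive when $1\le j\le n-2$.
\end{proof}

\subsection{Convergent flows}

We write $\ve(t)$ for any nonnegative function with $\sum_i\sup_{[i,i+1]}\ve<\infty$. It may change from line to line. For exponentially convergent flows, every such function below can be taken of the form $Ce^{-\delta t}$ with $\delta>0$.

\begin{Lemma}\label{unif}
Along a convergent AH flow the metrics are uniformly equivalent, and for every $m$,
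\[
|E|_m\le\ve(t),\qquad|g(t)|_m\le C_m,\qquad\lim_{x\to0}\,\sup_t|g(t)-g^0|_m=0.
\]
\end{Lemma}

\begin{proof}
Uniform equivalence follows from the integrability of $\sup|E|$. All derivatives of the curvature are bounded, by Shi's estimates \cite{Shi} for $t\ge1$ and by smoothness on $\Mb$ for $t\le1$. The Bernstein estimates for the linear equation \eqref{evol} give $\sup|\nabla^jE(t')|\le C_j\sup|E(t)|$ for $t+1\le t'\le t+3$. Hence $|\nabla^jE|\le\ve(t)$. The time derivative of the connection is linear in $\nabla E$, so the first two bounds follow by induction on $m$. For the last, note that $|g(t)-g^0|_m\le C_Tx$ when $t\le T$, while $|g(t)-g(T)|_m$ is uniformly small for $t\ge T$ when $T$ is large.
\end{proof}

\section{Convergence below order $n-1$}\label{sec3}

In this section we prove Theorem~\ref{A}. Write $\|u\|_s=\sup_Mx^{-s}|u|_{g(t)}$. The main step is an estimate near infinity, valid for the full range of weights.

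\begin{Proposition}\label{contract}
Let $g(t)$ be a convergent AH flow and let $0<s<d$. There are $\tau,C>0$ and a compact set $K\subset M$ with the following property. If $t\ge0$, $P_gu=f$ on $M\times[t,t+\tau]$, and $\|u\|_s$ is bounded on this interval, then
\[
\sup_{M\setminus K}x^{-s}|u(t+\tau)|\le\tfrac12\|u(t)\|_s+C\sup_{[t,t+\tau]}\|f\|_s.
\]
\end{Proposition}

We first treat the model. Related heat kernel bounds are proved in \cite{Bamler}.

\begin{Lemma}\label{hyp}
On $\HH^n$, for $0<s<d$, there are $C,c>0$ such that $\|e^{-tL_0}u\|_s\le Ce^{-ct}\|u\|_s$ for $t\ge1$.
\end{Lemma}

\begin{proof}
On trace-free tensors the Lichnerowicz Laplacian $L_0-2d$ of $\HH^n$ has spectrum $[d^2/4-2d,\infty)$, by \cite{Delay}; see also \cite{Lee}. On multiples of the metric, $L_0=-\Delta+2d$. Thus $L_0\ge d^2/4$.

Let $H_t(p,q)$ be the heat kernel of $L_0$. It has Gaussian decay by Kato's inequality. Fix $p$, put $\rho=\operatorname{dist}(p,\cdot)$, and choose $\beta$ with $|s-d/2|<\beta<d/2$. For rapidly decaying $w$, Agmon's identity gives
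\[
\langle L_0w,e^{2\beta\rho}w\rangle_{L^2}\ge c\,\|e^{\beta\rho}w\|_{L^2}^2,\qquad c=d^2/4-\beta^2.
\]
Therefore $\|e^{\beta\rho}H_t(p,\cdot)\|_{L^2}\le Ce^{-ct}$ for $t\ge1$.

The norm $|H_t(p,q)|$ depends only on $t$ and $\rho(q)$. The mean of $(x/x(p))^s$ over the sphere of radius $\rho$ about $p$ is the spherical function $\varphi_s(\rho)$, which is at most $C(1+\rho)e^{(|s-d/2|-d/2)\rho}$. So $e^{-\beta\rho}\varphi_s\in L^2$, and by Cauchy--Schwarz,
\[
\int|H_t(p,\cdot)|\,(x/x(p))^s\,dV=\int|H_t(p,\cdot)|\,\varphi_s\,dV\le Ce^{-ct}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contract}]
We have $(\del_t-\Delta)|u|\le C|u|+|f|$ and $|\Delta x^s|\le Cx^s$, uniformly in time. By the maximum principle there is $\Lambda$, independent of $t$, such that
\begin{equation}\label{crude}
\|u(t+t')\|_s\le e^{\Lambda t'}\big(\|u(t)\|_s+t'\sup\|f\|_s\big).
\end{equation}
Choose $\tau\ge2$ so that the constants of Lemma~\ref{hyp} satisfy $Ce^{-c(\tau-1)}e^\Lambda\le\frac14$.

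If the claim fails for this $\tau$, there are solutions $u_i$, times $t_i$ and points $p_i=(x_i,y_i)$ with $x_i\to0$ such that
\[
x_i^{-s}|u_i(p_i,t_i+\tau)|=1,\qquad\|u_i(t_i)\|_s\le2,\qquad\sup\|f_i\|_s\to0.
\]
Dilate the coordinates about $(0,y_i)$ by $1/x_i$. By Lemma~\ref{unif}, a subsequence of the metrics $g(t_i+t')$ converges locally smoothly to the static metric on $\HH^n$. By \eqref{crude} and interior estimates, a subsequence of $x_i^{-s}u_i(t_i+t')$ converges locally uniformly for $0<t'\le\tau$. The limit $u$ solves $\del_{t'}u+L_0u=0$ and satisfies $\|u(t')\|_s\le2e^{\Lambda t'}$ and $\|u(\tau)\|_s\ge1$. Solutions of exponential growth are unique, so $u(\tau)=e^{-(\tau-1)L_0}u(1)$. Then $\|u(\tau)\|_s\le\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\chi(x)$ be a cutoff equal to $1$ near $\del M$, and set
\[
\gb^\flat(t)=\gb^0+\chi\sum_{j=1}^{n-2}x^j\big(\gb_j(t)-\gb_j(0)\big),\qquad E^\flat=-\tfrac12\del_tg^\flat.
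\]
By Proposition~\ref{ode}(a), $\gb^\flat(t)$ converges in $C^\infty(\Mb)$ and $|E^\flat|_m\le\ve(t)x$. If the support of $\chi$ is small, the $\gb^\flat(t)$ are uniformly positive definite. Put $k=g-g^\flat$ and $F=E-E^\flat$, so that $k(t)=-2\int_0^tF$. We claim that for $0\le s<d$ and all $m$,
\begin{equation}\label{claim}
|F|_m\le\ve(t)x^s,\qquad\text{and hence}\qquad|k|_m\le Cx^s.
\end{equation}
For $s=0$ this follows from Lemma~\ref{unif}. Assume it for an exponent $s'$, and let $0<s<d$ with $s\le s'+1$. By \eqref{evol},
\[
P_gF=f:=-P_{g^\flat}E^\flat-(P_g-P_{g^\flat})E^\flat.
\]
The pairs $(\gb^\flat,\Eb^\flat)$ and $(\gb,\Eb)$ have the same coefficients through order $n-2$. So $x^2P_{g^\flat}E^\flat$ vanishes to order $d$ at $\del M$. It also decays exponentially in every $C^m(\Mb)$, and Taylor's theorem gives $|P_{g^\flat}E^\flat|_m\le\ve(t)x^d$. The other term satisfies
\[
|(P_g-P_{g^\flat})E^\flat|_m\le C\big(|k|_{m+2}+|F|_m\big)|E^\flat|_{m+2}\le\ve(t)x^{s'+1}.
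\]
Thus $|f|_m\le\ve(t)x^s$.

On bounded time intervals $|F|_m=O(x^d)$, so Proposition~\ref{contract} applies to $F$. On $K$ we already know that $|F|\le\ve(t)$. Hence
\[
\|F(t+\tau)\|_s\le\tfrac12\|F(t)\|_s+\ve(t).
\]
Iterating gives $\|F(t)\|_s\le\ve(t)$. Interior estimates on unit balls, on which $x$ varies by a bounded factor, give the same bound for the derivatives. This proves \eqref{claim} after finitely many steps.

Now take $s=n-2+\alpha$. By \eqref{embed}, the integral $\int_0^\infty\overline F\,dt$ converges absolutely in $C^{n-2,\alpha}(\Mb)$. Therefore $\gb=\gb^\flat+\overline k$ converges in this space.
\end{proof}

If $|E(g^0)|=O(x^d)$, then $g^\flat=g^0$ by Proposition~\ref{ode}(b), and \eqref{claim} becomes
\begin{equation}\label{decay}
|E|_m\le\ve(t)x^s,\qquad|g(t)-g^0|_m\le Cx^s\qquad\text{for all }s<d.
\end{equation}

\section{The coefficient of order $n-1$}\label{sec4}

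At order $d=n-1$ the damping in Proposition~\ref{ode} vanishes on the range of $\Pi$. This is the source of all three parts of Theorem~\ref{B}.

\begin{proof}[Proof of Theorem~\ref{B}\rm(a)]
By \eqref{linE}, $\Pi\Eb_d$ depends only on $\gb_0,\dots,\gb_{d-1}$ and their tangential derivatives. By Proposition~\ref{ode}(a), it converges exponentially to its value for the metric $g^\flat(\infty)$, and this metric satisfies $|E|=O(x^d)$. When $d$ is even, $\Pi\Eb_d=c_d\mathcal O$ for every such metric, where $c_d\ne0$ and $\mathcal O$ is the obstruction tensor of $h_0$ \cite[Theorem~2.1]{GH}. Thus $\Pi\gb_d(t)=-2c_d\mathcal O\,t+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\rm(b)]
Fix a smooth trace-free symmetric $2$-tensor $\psi$ on $\del M$. With $r=-\log x$, define
\[
[u](r)=x^{-d}\int_{\del M}\langle\Pi\ub(x,\cdot),\psi\rangle\,dV_{h_0}.
\]
By \eqref{evol} and \eqref{decay}, $|\del_tE+L_{g^0}E|\le Cx|E|_2$. Insert \eqref{ind}, pair with $\psi$, and integrate the tangential derivatives in $R$ by parts. Using $\Pi\sC=0$ and \eqref{decay} with $s=d-\frac12$, we find that $v=[E]$ satisfies
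\begin{equation}\label{drift}
v_t-v_{rr}+d\,v_r=f,\qquad|f|\le Ce^{-\delta t-r/2},\qquad|v(r,0)|\le Ce^{-r}.
\end{equation}

Let $w=[g_\infty-g^0]=-2\int_0^\infty v\,dt$. Integrating \eqref{drift} in time gives $w''-d\,w'=O(e^{-r/2})$. By \eqref{decay} we have $w'=O(e^{r/2})$, which excludes the homogeneous solution $e^{dr}$. Hence
\begin{equation}\label{wlim}
w=J(\psi)+O(e^{-r/2}),\qquad w',\,w''=O(e^{-r/2}),
\end{equation}
for a number $J(\psi)$. It is linear in $\psi$ and bounded by $C\|\psi\|_{C^2}$, so it defines a distribution $J$.

Next let $z=[g_\infty-g(t)]=-2\int_t^\infty v$. Then $z(\cdot,0)=w$ and $z_t-z_{rr}+d\,z_r=-2\int_t^\infty f$. Multiply $z$ by a cutoff supported in the collar and equal to $1$ for large $r$, and extend by zero to $r\in\mathbb R$. The product solves the same equation with a source which is $O(e^{-\delta t})$ in $L^1\cap L^\infty(\mathbb R)$. Its initial value differs from $J(\psi)1_{r>0}$ by an integrable function. Duhamel's formula gives, uniformly for large $r$,
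\[
z(r,t)=\tfrac12\erfc\Big(\frac{(n-1)t-r}{2\sqrt t}\Big)J(\psi)+O(t^{-1/2}).
\]
Since $[g(t)-g^0]=w-z$ and $\erfc(\sigma)+\erfc(-\sigma)=2$, the stated limit follows.

Finally, the coefficients of $\gb(t)-\gb^0$ vanish through order $n-1$, by Proposition~\ref{ode}(b). Convergence in $C^{n-1}(\Mb)$ would give $\gb_\infty-\gb^0=o(x^{n-1})$, and so $J=0$.
\end{proof}

Our examples rest on a theorem of Schn\"urer, Schulze and Simon \cite{SSS}. Let $n\ge4$ and let $g_H$ be the hyperbolic metric. If $g^0-g_H$ obeys a given $L^2$ bound and is sufficiently small in $C^0$, then the normalized Ricci--DeTurck flow from $g^0$ exists for all time and converges exponentially to $g_H$ in every $C^m$. The Ricci flow differs from it by diffeomorphisms. For AH initial data we therefore obtain an exponentially convergent AH flow whose limit has constant curvature $-1$.

\begin{proof}[Proof of Theorem~\ref{B}\rm(c)]
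Write $\gb_H=dx^2+(1-x^2/4)^2h_0$ with $h_0$ round. Given a small trace-free tensor $J_0$, set $\gb^0=\gb_H-\chi x^dJ_0$. This perturbation is square integrable and trace-free. Its divergence has norm $O(x^n)$, and so does its image under $L_{g_H}$, by \eqref{ind}. Hence $|E(g^0)|=O(x^n)$ and part (b) applies.

Put $k=g_\infty-g_H$, so that $|k|_m\le Cx^{d-1/2}$. Both metrics have constant curvature $-1$. The linearization of this condition at $g_H$ therefore annihilates $k$ up to an error $O(x^{2d-1})$. Contract it twice with $\del_r$ and apply $\Pi$. The indicial part of the resulting operator is $O(d)$-equivariant, so it depends only on $\Pi\overline k$. To compute it, consider $dr^2+e^{2r}(dy^2+\kappa(r))$ with $\kappa$ tangential and trace-free. To first order, the shape operator of the level sets is $S=I+\frac12\kappa'$, and the radial curvature operator is $-S'-S^2=-I-\frac12(\kappa''+2\kappa')$.

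Pairing with $\psi$ as in the derivation of \eqref{drift}, we obtain
\[
e^{dr}(\del_r^2+2\del_r)\big(e^{-dr}[k]\big)=O(e^{-r/2}).
\]
For large $r$ we have $[k]=w-J_0(\psi)$. By \eqref{wlim}, the left side tends to $d(d-2)(J-J_0)(\psi)$. Since $d\ge3$, we conclude that $J=J_0$.
\end{proof}

\section{Rigidity of flows with uniform fast decay}\label{sec5}

We now prove Theorem~\ref{C}. We show that uniform decay in space forces $E$ to decay faster than every exponential in time, and that this is possible only if $E=0$.

Let $L=L_{g_\infty}$. It is self-adjoint and bounded below on $L^2$, with domain $H^2$. Let $X_k$ be the space of complex symmetric $2$-tensors with
\[
\|u\|_{X_k}^2=\int_Mx^{d-2k}|u|^2\,dV_{g_\infty}<\infty,
\]
and define $X_k^2$ in the same way using $|u|_2$. Then $X_{d/2}=L^2$, and a tensor with $|u|\le Cx^\kappa$ lies in $X_k$ whenever $\kappa>k$. Given $k>s_*$, choose $\eta>0$ with $k(k-d)>2d+2\eta$, and put
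\[
\Omega=\{\lambda\in\mathbb C:\re\lambda\le\eta,\ |\im\lambda|\le\eta\}.
\]
The following is proved in Appendix~\ref{app}. The point is that $\Omega$ contains the continuous spectrum of $-L$.

\begin{Proposition}\label{elliptic}
For $\lambda$ in a compact subset of $\Omega$ there is a uniform constant $C$ such that
\[
\|u\|_{X_k^2}\le C\|(L+\lambda)u\|_{X_k}\qquad\text{for all }u\in X_k^2.
\]
\end{Proposition}

\begin{Lemma}\label{laplace}
Let $u$ be smooth on $M\times[0,\infty)$, zero near $t=0$, and bounded in $X_k^2$. Suppose that $f=(\del_t+L)u$ satisfies $e^{\mu t}f\in L^2_tX_k$ for some $\mu>0$. Then $e^{\mu't}u\in L^2_tH^2$ for every $\mu'<\mu$.
\end{Lemma}

\begin{proof}
The Laplace transform $\hat f$ is holomorphic in $\re\lambda>-\mu$ with values in $X_k$. The transform $\hat u$ is holomorphic in $\re\lambda>0$ with values in $X_k^2$, and $(L+\lambda)\hat u=\hat f$.

We continue $\hat u$ to the rectangle $-\mu<\re\lambda<\eta$, $|\im\lambda|<\eta$. Suppose that it has been continued to a neighborhood of a point $\lambda_0$ of the rectangle. The Taylor coefficients at $\lambda_0$ satisfy $(L+\lambda_0)u_j=f_j-u_{j-1}$, so
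\[
\|u_j\|_{X_k^2}\le C\big(\|f_j\|_{X_k}+\|u_{j-1}\|_{X_k^2}\big)
\]
by Proposition~\ref{elliptic}. The radius of convergence is thus at least $\min(1/C,\re\lambda_0+\mu)$, with $C$ independent of $\lambda_0$. Hence $\hat u$ extends to the whole rectangle.

For nonreal $\lambda$, this extension agrees with $(L+\lambda)^{-1}\hat f$, because $X_k^2\subset H^2$. So $\hat u$ is holomorphic in $\re\lambda>-\mu$ with values in $H^2$. If $-\mu'\le\re\lambda\le\eta/2$ and $|\im\lambda|\ge\eta/2$, the spectral theorem gives $\|\hat u\|_{H^2}\le C\|\hat f\|_{L^2}$. The rest of this strip is compact. For $\re\lambda\ge\eta/2$ we apply Plancherel's theorem to $u$ itself. Altogether, $\|\hat u\|_{H^2}$ is square integrable on vertical lines, uniformly in $\re\lambda>-\mu'$. The Paley--Wiener theorem gives the claim.
\end{proof}

The lower bound comes from the Dirichlet quotient method of Agmon and Nirenberg \cite{AN}.

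\begin{Lemma}\label{lower}
Let $g(t)$ be a convergent AH flow with $|E(g^0)|=O(x^d)$ and $E(g^0)\not\equiv0$. Then $\int_M|E|^2\,dV\ge ce^{-Ct}$ for some $c,C>0$.
\end{Lemma}

\begin{proof}
Using the metric $g(t)$, set $I=\int|E|^2$ and $Q=\int\langle L_gE,E\rangle$. The decay \eqref{decay} justifies the computations below. The time derivatives of the metric, the connection and the curvature are bounded by $\ve(t)$. Hence \eqref{evol} gives
\[
I'=-2Q+O(\ve)I,\qquad Q'=-2\|L_gE\|_{L^2}^2+O(\ve)\|E\|_{H^1}^2.
\]
While $I>0$, let $q=Q/I+c_0$, with the constant $c_0$ so large that $qI\ge\|E\|_{H^1}^2$. Since $Q^2\le I\|L_gE\|_{L^2}^2$, we get $q'\le\ve(t)q$. Thus $q$ is bounded and $I'\ge-CI$. In particular $I$ never vanishes, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $|E|\le Cx^s$ with $s>s_*$, and choose $s_*<k<\kappa<s$. Interior estimates for \eqref{evol} give $|E|_2\le Cx^s$ for $t\ge1$. Interpolate this with the exponential decay of $|E|_2$ and integrate in time. For some $\delta>0$ we obtain
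\[
|E|_2+|g(t)-g_\infty|_2\le Ce^{-\delta t}x^\kappa,\qquad t\ge1.
\]
So $E$ is bounded in $X_k^2$ for $t\ge1$, it lies in $L^2_tH^2$, and by \eqref{evol},
\[
\|(\del_t+L)E\|_{X_k}\le Ce^{-\delta t}\|E\|_{H^2}.
\]
Let $u$ be $E$ times a cutoff in $t$ which vanishes for $t\le1$ and equals $1$ for $t\ge2$. If $e^{\mu t}u\in L^2_tH^2$ for some $\mu\ge0$, then $e^{(\mu+\delta)t}(\del_t+L)u\in L^2_tX_k$. By Lemma~\ref{laplace}, $e^{(\mu+\delta/2)t}u\in L^2_tH^2$. It follows that $e^{\mu t}u\in L^2_tH^2$ for every $\mu$. Lemma~\ref{lower} now gives $E(g^0)=0$.

Next suppose that $|E(g^0)|=O(x^{n+1})$ and that $\gb(t)$ is bounded in $C^{n+1}(\Mb)$. Proposition~\ref{ode}(b) and Taylor's theorem give $|g(t)-g^0|_2\le Cx^{n+1}$. Then $|E|\le Cx^{n+1}$ uniformly in $t$, and the first part applies.

For the examples, let $g^0$ be a small, compactly supported, rotationally symmetric perturbation of $g_H$ which is not Einstein. The flow is exponentially convergent by \cite{SSS}, and rotationally symmetric by uniqueness. At a fixed time write $g=d\rho^2+\phi^2h_0$ and $E=ag+bU$, where $U=d\rho^2-g/n$. The tensor $U$ has constant norm, is parallel in the radial direction, and satisfies $|\nabla U|^2=2n(\phi'/\phi)^2|U|^2$. With errors that tend to zero at $\del M$ uniformly in $t$, Lemma~\ref{unif} therefore gives
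\begin{gather*}
|\nabla E|^2\ge|\nabla|E||^2+(2n-o(1))|bU|^2,\\
\langle\Ro E,E\rangle=|bU|^2-d\,|ag|^2+o(1)|E|^2.
\end{gather*}
It follows from \eqref{evol} that $(\del_t-\Delta)|E|\le-(2d-o(1))|E|$. Also $\Delta x^s=(s(s-d)+o(1))x^s$.

If $0<s<s_*$ and $\delta$ is small, $Ce^{-\delta t}x^s$ is thus a supersolution on a small collar. For large $C$ it dominates $|E|$ at $t=0$ and on the inner boundary of the collar. The maximum principle and interior estimates give $|E|_m\le C_me^{-\delta t}x^s$. Taking $n<s<s_*$ and using \eqref{embed}, we see that $\gb(t)$ converges in $C^n(\Mb)$.
\end{proof}

\appendix

\section{The elliptic estimate}\label{app}

We prove Proposition~\ref{elliptic}. The methods are those of Mazzeo \cite{MazEdge,MazUC}. We give the details because $\gb_\infty$ need not be smooth up to $\del M$. Near the boundary we use only that $|g_\infty-g^0|_m\to0$.

\subsection*{The model operator}

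The indicial roots of $L_0+\lambda$ are $d/2\pm(d^2/4+c+\lambda)^{1/2}$, with $c\in\{0,n,2d\}$. Since $(\re\sqrt z)^2\le\max(\re z,0)+|\im z|/2$, there is $\gamma>0$ such that all of them have real part less than $k-2\gamma$ when $\lambda\in\Omega$.

Take the Fourier transform of \eqref{model} in $y$ and rescale $x$. Then $L_0+\lambda$ becomes
\[
A=-(x\del_x)^2+d\,x\del_x+\sC+\lambda+x^2-2ix\sum\omega_aB_a,\qquad|\omega|=1.
\]
For $v\in C_c^\infty(0,\infty)$ put $V=x^{-k}|v|$ and $\Phi=x^{-k}|Av|$. Inverting the indicial part of $A$ by integration from $x=0$ gives
\[
V(x)\le C\int_0^x(x'/x)^\gamma\big(\Phi+(x'+x'^2)V\big)\,\frac{dx'}{x'}.
\]
By Gronwall's inequality for $x^\gamma V$, and then Young's inequality, $\|V\|_{L^2(0,x_1)}\le C(x_1)\|\Phi\|_{L^2}$ for any $x_1$. Here the measure is $dx/x$.

Let $\zeta(x)=\zeta_0(x/x_1)$ vanish for $x\le x_1/2$ and equal $1$ for $x\ge x_1$. Pairing $Av$ with $\zeta^2x^{-2k}v$ and integrating by parts gives
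\[
\int(x^2-Cx-C)\zeta^2V^2\,\frac{dx}x\le\|\Phi\|_{L^2}\|\zeta V\|_{L^2}+C\|V\|_{L^2(0,x_1)}^2,
\]
with $C$ independent of $x_1$. For large $x_1$ the two estimates yield $\|V\|_{L^2}\le C\|\Phi\|_{L^2}$. By Plancherel's theorem and local elliptic estimates,
\[
\|u\|_{X_k^2}\le C\|(L_0+\lambda)u\|_{X_k},\qquad u\in C_c^\infty(\HH^n).
\]

\subsection*{The estimate modulo a compact term}

In a small coordinate box at a point of $\del M$, the coefficients of $L$, as a polynomial in $x\del_x$ and $x\del_y$, are uniformly close to those of $L_0$. So the model estimate holds for $L$ on tensors supported in the box. The commutators of $L$ with a partition of unity in $y$ have coefficients $O(x)$, and are absorbed on a small collar. Adding interior estimates, and using the density of compactly supported tensors, we find a compact set $K$ with
\begin{equation}\label{semi}
\|u\|_{X_k^2}\le C\|(L+\lambda)u\|_{X_k}+C\|u\|_{L^2(K)},\qquad u\in X_k^2.
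\end{equation}
The same holds for all larger weights, and $C$ and $K$ are locally uniform in the weight and in $\lambda\in\Omega$. By Rellich's theorem, the last term can be removed, locally uniformly in $\lambda$, once $L+\lambda$ is known to be injective on $X_k^2$ for every $\lambda\in\Omega$.

\subsection*{Injectivity}

Let $u\in X_k^2$ and $(L+\lambda)u=0$. The commutator of $L$ with $(x+a)^{-\theta}$, applied to $u$, is bounded by $C\theta(x+a)^{-\theta}|u|_1$, uniformly in $a>0$. For small $\theta$ it is absorbed when \eqref{semi} is applied to $(x+a)^{-\theta}u$. Letting $a\to0$ gives $u\in X_{k+\theta}^2$. The step $\theta$ is locally uniform in the weight, so $u\in X_{k'}^2$ for every $k'$.

We finish with a Carleman estimate. For the metric $g_\infty$ and $r=-\log x$,
\[
|\nabla r|=1+o(1),\qquad\nabla^2r=g_\infty-dr\otimes dr+o(1).
\]
Below, $o(1)$ denotes a quantity which is small when the collar is small and the parameter $\beta$ is large. Let $v$ be real and compactly supported in the collar, and put $w=e^{\beta r}v$. Then $e^{\beta r}\Delta v=Sw+Tw+o(1)\beta w$, where
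\[
Sw=\Delta w+\beta^2|\nabla r|^2w,\qquad Tw=-2\beta\nabla_{\nabla r}w-(n-1)\beta w.
\]
Using $L^2$ norms, let $Y=\|\nabla w\|^2+\beta^2\|w\|^2$, and let $\nabla'$ be the derivative along the level sets of $r$. Integration by parts gives
\[
\langle Sw,Tw\rangle=2\beta\|\nabla'w\|^2+o(1)\beta Y,
\]
the curvature term being $O(\beta\|w\|\|\nabla w\|)=O(Y)$. The definition of $T$ controls $\nabla_{\nabla r}w$, and pairing $Sw$ with $w$ controls $\beta\|w\|$. Together these give
\[
Y\le C\beta^{-2}\big(\|Sw\|^2+\|Tw\|^2\big)+C\|\nabla'w\|^2.
\]
Hence $\|Sw+Tw\|^2\ge c\beta Y$, and so
\[
\beta^3\|e^{\beta r}v\|^2\le C\|e^{\beta r}\Delta v\|^2.
\]
This extends to complex $v$, and by density to $v=\chi u$, where $\chi$ is supported in the collar and equals $1$ for $r\ge r_1$. Since $|\Delta u|\le C|u|$, we obtain $\|e^{\beta r}\chi u\|\le Ce^{\beta r_1}$ for all large $\beta$. Thus $u=0$ for $r>r_1$. The Einstein metric $g_\infty$ is real analytic in harmonic coordinates, hence so is $u$, and $u$ vanishes on the connected manifold $M$. This proves Proposition~\ref{elliptic}.\qed

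\end{document}
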